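\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}[definition]{Question}
\newtheorem{fact}[definition]{Fact}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\elem}{\prec}
\newcommand{\name}{\dot}
\newcommand{\power}{\mathcal{P}}
\newcommand{\po}{\mathbb{P}}
\newcommand{\qo}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\MS}{\mathcal{MS}}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{Cof}
\DeclareMathOperator{\Col}{Col}
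\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Refl}{Refl}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\MM}{MM}
\DeclareMathOperator{\ZFC}{ZFC}

\title{On Long Mutually Stationary Sequences \\ (stationary reflection and Martin's Maximum)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foreman and Magidor proved in $\ZFC$ that stationary sets of ordinals of countable cofinality, placed on an arbitrary set of regular cardinals, are always mutually stationary. We show that, relative to a proper class of supercompact cardinals, it is consistent that their theorem holds in full for cofinality $\omega_1$. In the same model, for every uncountable regular $\mu$, every sequence of at most $\aleph_1$ many stationary sets of cofinality $\mu$ is mutually stationary. The proof combines stationary reflection, a sealing argument, and Martin's Maximum.
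\end{abstract}

\section{Introduction}\label{sec-intro}

Foreman and Magidor (\cite{FM01}) extended the notion of a stationary set to sequences of sets which live on different regular cardinals.

\begin{definition}
Let $R$ be a set of uncountable regular cardinals. A \emph{stationary sequence} on $R$ is a sequence $\vec{S} = \la S_\kappa \mid \kappa \in R\ra$ in which each $S_\kappa$ is a stationary subset of $\kappa$. It is \emph{mutually stationary} if each algebra on $\sup(R)$ has a substructure $M$ such that $\sup(M \cap \kappa) \in S_\kappa$ whenever $\kappa \in R \cap M$.
For a regular $\mu < \min(R)$, we write $\MS(R,\mu)$ if all stationary sequences on $R$ which consist of ordinals of cofinality $\mu$ are mutually stationary.
\end{definition}

The basic theorem of the subject, proved in \cite{FM01}, is that $\MS(R,\omega)$ holds for every $R$. Nothing is assumed about the length of $R$ or the nature of its members. For cofinality $\omega_1$ the statement fails in $L$, already when $R = \{\aleph_n \mid 2 \leq n < \omega\}$. Foreman and Magidor asked whether this instance is consistent, and Ben-Neria (\cite{BN}) showed that it is. It remains to ask whether the theorem itself, and not only its first instance, can be true one cofinality higher.

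\begin{question}
Is it consistent that $\MS(R,\omega_1)$ holds for every set $R$ of regular cardinals above $\omega_1$?
\end{question}

Our main result is that it is.

\begin{theorem}\label{thm-main}
Relative to a proper class of supercompact cardinals, it is consistent that for every set $R$ of regular cardinals above $\omega_1$, every sequence of stationary sets $S_\kappa \subset \kappa \cap \cof(\omega_1)$, $\kappa \in R$, is mutually stationary.
\end{theorem}

Some large cardinal assumption is necessary. Schindler (\cite{Sch}) carried the counterexample from $L$ to larger core models, and Koepke and Welch (\cite{KW}) showed that the instance at the $\aleph_n$'s yields inner models with measurable cardinals of high Mitchell order.
On the positive side, Cummings, Foreman and Magidor (\cite{CFM}) treated sequences of measurable cardinals and Prikry sequences, and Koepke (\cite{Koe}) obtained $\MS(\{\aleph_3,\aleph_5,\dots\},\omega_1)$ from one measurable cardinal. The theorem of \cite{BN} gives $\MS(\{\aleph_n \mid k < n < \omega\},\omega_k)$ for all $k$, from infinitely many supercompact cardinals. Adolf and Ben-Neria (\cite{AB}) answered a question of Woodin by proving the corresponding result for the cardinals $\aleph_{\omega\cdot n+1}$, $n<\omega$. For arbitrary sets $R$, Fuchs (\cite{Fu}) derived from the strong reflection principle that certain special sequences, made of reflection points, are mutually stationary. None of these results applies to arbitrary stationary sets on an uncountable interval of cardinals.

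Our argument also reaches such intervals in all higher cofinalities.

\begin{theorem}\label{thm-second}
In the model of Theorem \ref{thm-main}, $\MS(R,\mu)$ holds for every uncountable regular cardinal $\mu$ and every set $R$ of at most $\aleph_1$ many regular cardinals above $\mu$.
\end{theorem}

In both theorems the witnessing structures have size $\mu$ and include $\mu$, where $\mu = \omega_1$ in the first. So if $|R| \leq \mu$, they can be taken to include $R$ and to meet every $S_\kappa$. We do not settle the case in which both $\mu$ and $|R|$ are at least $\aleph_2$. The continuum is $\aleph_2$ in our model, and we do not know whether the conclusion of Theorem \ref{thm-main} is compatible with CH.

The difficulty with uncountable intervals comes from successors of singular cardinals. In \cite{BN} a witness is built from the bottom up, by end-extensions which take care of one cardinal at a time. In contrast, the successor of a singular cardinal $\lambda$ is naturally treated in advance, before a final segment of the cardinals below $\lambda$. By Fodor's lemma, no well-ordered schedule does this for all singular $\lambda < \aleph_{\omega_1}$.

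We therefore force with the bottom-up approximations to a witness. To show that this forcing preserves stationary subsets of $\omega_1$, only one limit stage has to be anticipated at a time, and Martin's Maximum ($\MM$) then produces the witness. The key point is that the approximations are substructures of $H_\chi$ for a \emph{singular} cardinal $\chi$ of cofinality $\mu$. This makes every dense subset of the forcing a stationary set, to which stationary reflection applies.

Several ingredients are adapted from earlier work. The construction by end-extensions follows \cite{BN}. The sealing argument (Proposition \ref{prop-seal}) is a version of the antichain catching argument of Foreman, Magidor and Shelah (\cite{FMS}) and of its use in Woodin's stationary tower (see \cite{La04}). The reflection principle is of the kind studied in \cite{FMS} and \cite{FM95} for internally approachable structures, and Lemma \ref{lem-cap} is a form of an argument of Baumgartner (\cite{Ba}).

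\medskip

\textbf{Organization of the paper - } In Section \ref{sec-refl} we formulate the reflection principle, derive an end-extension property from it, and reduce both theorems to a statement about singular cardinals. That statement is proved in Section \ref{sec-mm} using $\MM$. In Section \ref{sec-model} we construct a model of all the hypotheses. The reader needs only standard facts about elementary substructures, forcing and supercompact embeddings.

\subsection{Preliminaries}

We write $\cof(\mu)$ for the class of ordinals of cofinality $\mu$, and $H_\vartheta$ for the family of sets of hereditary size less than $\vartheta$, where $\vartheta$ may be singular.

\medskip

\textbf{Algebras and stationary sets - } An algebra is a structure in a countable language, and substructures are always elementary. Let $\mu$ be an uncountable regular cardinal and $X \supset \mu$. Throughout the paper, $[X]^\mu$ denotes the family of sets $M \subset X$ of size $\mu$ \emph{such that $\mu \subset M$}. A set $E \subset [X]^\mu$ is stationary if for every $F : [X]^{<\omega} \to X$, some member of $E$ is closed under $F$. We use the following standard facts without comment. Let $E \subset [X]^\mu$ be stationary.
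\begin{itemize}
\item Every algebra on a set $Y \supset X$ has a substructure $M \in [Y]^\mu$ with $M \cap X \in E$.
\item If $\mu \subset X' \subset X$ then $\{M \cap X' \mid M \in E\}$ is stationary in $[X']^\mu$.
\item Every choice function on $E$ is constant on a stationary set.
\end{itemize}

\textbf{Partially ordered sets - } We write $p \geq q$ when $p$ is the stronger condition. A poset is $\nu$-closed ($\nu$-directed closed) if all increasing sequences (directed sets) of size less than $\nu$ have upper bounds. $\MM$ asserts that for every poset which preserves stationary subsets of $\omega_1$ and every family of $\aleph_1$ many dense sets, some filter meets them all. We need three published results.

\begin{fact}\label{fact-known}${}$
\begin{enumerate}
\item (\cite{FMS}) If $\kappa$ is supercompact then $\MM$ holds after some forcing of size $\kappa$.
\item (\cite{La00}) $\MM$ is preserved by $\omega_2$-directed closed forcing.
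\item (See \cite[Section 14]{Cu}.) If $\nu$ is regular, $\zeta^{<\nu} = \zeta \geq \nu$, and $\BB$ is a separative $\nu$-closed poset of size at most $\zeta$, then $\BB \times \Col(\nu,\zeta)$ is forcing equivalent to $\Col(\nu,\zeta)$.
\end{enumerate}
\end{fact}

\section{Mutual stationarity and stationary reflection}\label{sec-refl}

Theorems \ref{thm-main} and \ref{thm-second} will be derived from $\MM$ and the following reflection principle.

\begin{definition}\label{def-refl}
Let $\mu$ be an uncountable regular cardinal and $\eta > \mu$ a successor cardinal.
\begin{enumerate}
\item A set $M$ of size $\mu$ is \textbf{$\eta$-approachable} if there is a weakly $\subset$-increasing sequence $\la K_\alpha \mid \alpha < \mu\ra$ of sets of size at most $\eta$, such that $M \subset \bigcup_{\alpha<\mu}K_\alpha$ and $\la K_\alpha \mid \alpha < \beta\ra \in M$ for every $\beta < \mu$.
\item $\Refl(\mu,\eta)$ is the following assertion. For every cardinal $\vartheta > \eta^+$ and every stationary $E \subset [H_\vartheta]^\mu$ which consists of $\eta$-approachable sets, there is $W \subset H_\vartheta$ such that $\eta^+ \subset W$, $|W| = \eta^+$, and $E \cap [W]^\mu$ is stationary in $[W]^\mu$.
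\end{enumerate}
\end{definition}

The sets $K_\alpha$ need not be subsets of $M$. In part 2 we may also require that $W$ include any given $K \subset H_\vartheta$ of size at most $\eta^+$. To see this, fix a map $f$ from $\eta^+$ onto $K$, and first discard from $E$ the sets which are not closed under $f$. Every $\xi < \eta^+$ belongs to a member of $E \cap [W]^\mu$, so $f(\xi) \in W$.

\begin{theorem}\label{thm-axioms}
Assume $\MM$, and that $2^\nu = \nu^+$ for every uncountable cardinal $\nu$. Let $\mu$ be an uncountable regular cardinal such that $\Refl(\mu,\eta)$ holds for all successor cardinals $\eta > \mu$, and let $R$ be a set of regular cardinals above $\mu$. If $\mu = \omega_1$ or $|R| \leq \aleph_1$, then $\MS(R,\mu)$ holds.
\end{theorem}

The proof occupies this section and the next, and we assume its hypotheses throughout. Fix a sequence $\vec{S}$ of stationary sets $S_\kappa \subset \kappa \cap \cof(\mu)$, $\kappa \in R$, and let $\Theta = (\sup R)^{+\omega}$. Extend $\vec{S}$ to all regular $\kappa \in (\mu,\Theta)$ by setting $S_\kappa = \kappa \cap \cof(\mu)$ for $\kappa \notin R$. If $\mu = \omega_1$, we now enlarge $R$ to consist of all these cardinals. Thus
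\begin{equation}\label{eq-cases}
|R| \leq \aleph_1, \quad\text{or}\quad \mu = \omega_1 \text{ and } R \text{ contains every regular cardinal in } (\omega_1,\Theta).
\end{equation}

A \textbf{level} is a successor cardinal in the interval $(\mu,\Theta)$. The letters $\eta$ and $\theta$ always denote levels. By our cardinal arithmetic, $\theta^\mu = \theta$ for every level $\theta$, and $|H_\vartheta| = \vartheta$ for every cardinal $\vartheta > \omega_1$.

We first define the partial witnesses and show how to deal with finitely many cardinals from the top down. We then use reflection to obtain end-extensions, and finally carry out an induction on the levels.

\subsection{Ready models and caps}

We regard $H_\vartheta$ as a structure with $\in$, a constant for $\mu$, and, if $\vartheta > \Theta$, constants for $\Theta$, $R$ and $\vec{S}$. Algebras on $H_\vartheta$ are assumed to expand this structure. A \textbf{model} is a substructure $M \elem H_\vartheta$ with $M \in [H_\vartheta]^\mu$, where either $\vartheta$ is regular or $M \cap \vartheta$ is cofinal in $\vartheta$. Every element of a model $M$ which has size at most $\mu$ is a subset of $M$. We say that $M$ \textbf{meets} $S_\kappa$ if $\sup(M \cap \kappa) \in S_\kappa$.

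\begin{definition}\label{def-ready}
Let $M \elem H_\vartheta$ be a model, where $\vartheta \geq \eta^+$.
\begin{enumerate}
\item The \textbf{trace} of $M$ at $\eta$ is $\tr_\eta(M) = M \cap H_{\eta^+}$. A model $M' \elem H_\vartheta$ \textbf{end-extends} $M$ above $\eta$ if $M \subset M'$ and $\tr_\eta(M') = \tr_\eta(M)$.
\item $M$ is \textbf{$\eta$-ready} if $\eta \in M$, $M$ is $\eta$-approachable, and $M$ meets $S_\kappa$ for every $\kappa \in R$ such that $\kappa \in M \cap \eta^+$ or $\kappa = \eta^+$.
\item $\X_\eta$ is the set of $\eta$-ready models $x \elem H_{\eta^+}$.
\end{enumerate}
\end{definition}

Our goal is to show that $\X_\theta$ is stationary for every level $\theta$. This suffices for Theorem \ref{thm-axioms}: take $\theta$ above the original set $R$, and take $y \in \X_\theta$ which contains a given algebra. Note that an $\eta$-approachable model $M$ with $\eta \in M$ and $\tr_\eta(M) \in \X_\eta$ is $\eta$-ready.

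\begin{lemma}\label{lem-updown}${}$
\begin{enumerate}
\item Suppose that $M$ is $\eta$-ready, and that $\vartheta \in M$ is a cardinal above $\eta$ which is regular or has cofinality $\mu$. Then $M \cap H_\vartheta$ is an $\eta$-ready model. In particular $\tr_\eta(M) \in \X_\eta$.
\item Suppose that $e \subset \X_\eta$ is stationary and $\vartheta > \eta^+$ is regular. Then every algebra on $H_\vartheta$ has an $\eta$-ready substructure $M$ with $\tr_\eta(M) \in e$.
\end{enumerate}
\end{lemma}

\begin{proof}${}$
\begin{enumerate}
\item Let $\la K_\alpha \mid \alpha < \mu\ra$ witness that $M$ is $\eta$-approachable. If $\vartheta$ is regular, the sets $K_\alpha \cap H_\vartheta$ witness the same for $M \cap H_\vartheta$. Otherwise, fix in $M$ an increasing sequence $\la \vartheta_\alpha \mid \alpha < \mu\ra$ of regular cardinals above $\eta$ which is cofinal in $\vartheta$. It shows that $M \cap \vartheta$ is cofinal in $\vartheta$. The sets $K_\alpha \cap H_{\vartheta_\alpha}$ cover $M \cap H_\vartheta$, and each proper initial segment of their sequence belongs to both $M$ and $H_\vartheta$.

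\item Given an algebra $\A$, choose an increasing chain $\la Q_\xi \mid \xi < \eta^+\ra$ of substructures of $\A$ of size $\eta$, with $\eta + 1 \subset Q_0$ and $\la Q_\zeta \mid \zeta \leq \xi\ra \in Q_{\xi+1}$. Its union $Q$ includes $\eta^+$, and hence $H_{\eta^+}$. Take $M \in [Q]^\mu$ such that $M \elem \A$, $\eta \in M$, $\tr_\eta(M) \in e$, and $M$ is closed under the maps
\[ \xi \mapsto \la Q_\zeta \mid \zeta \leq \xi\ra \qquad\text{and}\qquad y \mapsto \min\{\xi \mid y \in Q_\xi\}.\]
Let $\la K_\alpha \mid \alpha < \mu\ra$ witness that $\tr_\eta(M)$ is $\eta$-approachable, and put $\xi_\alpha = \sup(K_\alpha \cap \eta^+)$. These ordinals are cofinal in $M \cap \eta^+$, so $M \subset \bigcup_{\alpha<\mu} Q_{\xi_\alpha}$. For $\beta < \mu$, the sequence $\la Q_{\xi_\alpha} \mid \alpha < \beta\ra$ is definable from $\la \xi_\alpha \mid \alpha < \beta\ra$ and $\la Q_\zeta \mid \zeta \leq \xi_\beta\ra$, which both belong to $M$. So $M$ is $\eta$-approachable. \qedhere
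\end{enumerate}
\end{proof}

The next notion allows us to prepare a few cardinals in advance. The preparation takes effect later, when we intersect a model with the set $P$.

\begin{definition}
Let $\A$ be an algebra on $H_\vartheta$, where $\vartheta \geq \theta^+$ is regular. A \textbf{$\theta$-cap} for $\A$ is a pair $(P,c)$ such that $P \elem \A$, $c \in [P]^\mu$, $\theta \in c$, and every $M \in [P]^\mu$ which includes $c$ is $\theta$-approachable and meets $S_{\theta^+}$. The cap \textbf{secures} $\kappa$ if every such $M$ also meets $S_\kappa$.
\end{definition}

\begin{lemma}\label{lem-cap}
Let $\A$ and $\theta$ be as above.
\begin{enumerate}
\item For every $K \subset H_\vartheta$ of size at most $\theta$, there is a $\theta$-cap $(P,c)$ with $K \cup \theta \subset P$.
\item Let $(P,c)$ be a $\theta$-cap and $\kappa \in (\mu,\theta]$ a regular cardinal with $\kappa \subset P$. For every $K \subset P$ of size less than $\kappa$, there is a $\theta$-cap $(P',c')$ which secures $\kappa$, such that $K \subset P' \subset P$, $c \subset c'$, $|P'| < \kappa$ and $P' \cap \kappa \in S_\kappa$. If $\kappa$ is inaccessible, we may take $P' \cap \kappa$ to be a cardinal.
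\end{enumerate}
\end{lemma}

In part 2, $(P',c')$ clearly secures every cardinal which is secured by $(P,c)$.

\begin{proof}${}$
\begin{enumerate}
\item Since $\theta^{<\mu} = \theta$, there is a continuous increasing chain $\la Q_\xi \mid \xi < \theta^+\ra$ of substructures of $\A$ of size $\theta$, such that $K \cup (\theta+1) \subset Q_0$, $Q_\xi \in Q_{\xi+1}$, and ${}^{<\mu}Q_{\xi+1} \subset Q_{\xi+1}$. Pick $\gamma \in S_{\theta^+}$ with $Q_\gamma \cap \theta^+ = \gamma$, and an increasing sequence $\la \xi_\alpha \mid \alpha < \mu\ra$ cofinal in $\gamma$. Let $P = Q_\gamma$ and
\[ c = \mu \cup \{\theta\} \cup \{\xi_\alpha \mid \alpha < \mu\} \cup \{ \la Q_{\xi_\alpha} \mid \alpha < \beta\ra \mid \beta < \mu\}.\]
We have $c \subset P$ because $\la Q_{\xi_\alpha} \mid \alpha < \beta\ra \in Q_{\xi_\beta+1}$. If $c \subset M \in [P]^\mu$, then $\sup(M \cap \theta^+) = \gamma$, and the sets $Q_{\xi_\alpha}$ witness that $M$ is $\theta$-approachable.

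\item Take a continuous increasing chain $\la Q_\xi \mid \xi < \kappa\ra$ of substructures of $P$ of size less than $\kappa$, with $K \cup c \subset Q_0$ and $\xi \in Q_{\xi+1}$. Pick $\gamma \in S_\kappa$ with $Q_\gamma \cap \kappa = \gamma$, taking $\gamma$ to be a cardinal if $\kappa$ is inaccessible. Let $P' = Q_\gamma$, and add to $c$ a cofinal subset of $\gamma$ of size $\mu$. \qedhere
\end{enumerate}
\end{proof}

\subsection{End-extensions from stationary reflection}

Reflection turns a statement about stationary sets of traces into an end-extension property of individual models. We need this for families of possible outcomes, and not just for a single one.

\begin{definition}
A \textbf{target} above $\eta$ is a pair $(\theta,a)$ with $\theta \geq \eta$ and $a \subset \X_\theta$. Let $e^* \subset \X_\eta$. A set $\E$ of targets above $\eta$ is \textbf{predense} below $e^*$ if for every stationary $e \subset e^*$ there is $(\theta,a) \in \E$ such that $\{y \in a \mid \tr_\eta(y) \in e\}$ is stationary.
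\end{definition}

\begin{proposition}\label{prop-seal}
Let $\E$ be predense below $e^* \subset \X_\eta$. Suppose that $\vartheta \geq \Theta^{+3}$, and that $Z \elem H_\vartheta$ is an $\eta$-ready model with $\E,e^* \in Z$ and $\tr_\eta(Z) \in e^*$. Then there are an end-extension $Z'$ of $Z$ above $\eta$ and a target $(\theta,a) \in \E \cap Z'$, such that $Z'$ is $\theta$-ready and $\tr_\theta(Z') \in a$.
\end{proposition}

\begin{proof}
Let us call a model $Z'$ as in the conclusion a \emph{good extension} of $Z$. Put $\sigma = \Theta^+$, and note that $\E \subset H_\sigma$. Let $E$ be the set of $\eta$-ready models $M \elem H_{\sigma^+}$ with $\tr_\eta(M) \in e^*$ which have no good extension $M' \elem H_{\sigma^+}$.

We claim that $E$ is nonstationary. Otherwise $\Refl(\mu,\eta)$ gives a set $W$ of size $\eta^+$ such that $H_{\eta^+} \subset W \subset H_{\sigma^+}$ and $E \cap [W]^\mu$ is stationary. Fix a bijection $\pi : H_{\eta^+} \to W$. Every $M \subset W$ which is closed under $\pi$ and $\pi^{-1}$ equals $\pi[M \cap H_{\eta^+}]$. Hence
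\[ e = \{ x \in e^* \mid \pi[x] \in E \text{ and } \tr_\eta(\pi[x]) = x\} \]
is stationary. Choose $(\theta,a) \in \E$ for which $\{y \in a \mid \tr_\eta(y) \in e\}$ is stationary. By Lemma \ref{lem-updown} there is a $\theta$-ready $M' \elem H_{\sigma^+}$ which contains $\pi$ and $(\theta,a)$, such that $\tr_\theta(M') \in a$ and $x = \tr_\eta(M') \in e$. Then $\pi[x] \subset M'$, so $M'$ is a good extension of $\pi[x] \in E$. This contradiction proves the claim.

The set $E$ is definable in $H_\vartheta$ from parameters in $Z$, so $Z$ contains a function on $[H_{\sigma^+}]^{<\omega}$ under which no member of $E$ is closed. The $\eta$-ready model $M = Z \cap H_{\sigma^+}$ is closed under this function. It therefore has a good extension $M' \elem H_{\sigma^+}$, say with target $(\theta,a)$. Define
\[ Z' = \{ f(y) \mid f \in Z \text{ is a function with domain } H_\sigma, \text{ and } y \in M' \cap H_\sigma\}.\]
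Clearly $Z \cup (M' \cap H_\sigma) \subset Z'$ and $|Z'| = \mu$. We verify three properties.

\emph{$Z' \elem H_\vartheta$.} As $M' \cap H_\sigma$ is closed under pairing, it is enough to consider a statement $\exists v\, \varphi(v,f(y))$ which holds in $H_\vartheta$. If $\vartheta$ is regular, $H_\vartheta$ contains a function $g$ on $H_\sigma$ which picks a witness to $\exists v\, \varphi(v,f(y'))$ for each $y'$ that has one. By elementarity there is such a $g$ in $Z$, and then $g(y) \in Z'$. If $\vartheta$ is singular, choose $\vartheta' \in Z \cap \vartheta$ such that $H_{\vartheta'}$ contains a witness for $y$, and argue in the same way with witnesses in $H_{\vartheta'}$.

\emph{$Z' \cap H_\sigma = M' \cap H_\sigma$.} If $f(y) \in H_\sigma$, we may assume that $f$ maps $H_\sigma$ into itself. Then $f \in Z \cap H_{\sigma^+} \subset M'$, so $f(y) \in M'$.

\emph{$Z'$ is $\theta$-approachable.} Let $\la K_\alpha \mid \alpha < \mu\ra$ and $\la K'_\alpha \mid \alpha < \mu\ra$ witness the approachability of $Z$ and $M'$ respectively, and put
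\[ K''_\alpha = \{ f(y) \mid f \in K_\alpha \text{ is a function with domain } H_\sigma, \text{ and } y \in K'_\alpha \cap H_\sigma\}.\]
These sets have size at most $\theta$ and cover $Z'$. For $\beta < \mu$, the sequence $\la K''_\alpha \mid \alpha < \beta\ra$ is definable from $\la K_\alpha \mid \alpha < \beta\ra \in Z$ and $\la K'_\alpha \cap H_\sigma \mid \alpha < \beta\ra \in M' \cap H_\sigma$, so it belongs to $Z'$.

The second property gives $(\theta,a) \in Z'$, $\tr_\theta(Z') = \tr_\theta(M') \in a$, and $\tr_\eta(Z') = \tr_\eta(Z)$. Thus $Z'$ is a good extension of $Z$.
\end{proof}

\begin{definition}
For levels $\eta \leq \theta$, $\Lift(\eta,\theta)$ is the assertion that for every stationary $e \subset \X_\eta$, the set $\{y \in \X_\theta \mid \tr_\eta(y) \in e\}$ is stationary.
\end{definition}

The relation $\Lift$ is reflexive and transitive. Applying Proposition \ref{prop-seal} to $\E = \{(\theta,\X_\theta)\}$ and $e^* = \X_\eta$, we obtain the following.

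\begin{corollary}\label{cor-end}
Suppose that $\Lift(\eta,\theta)$ holds and $\vartheta \geq \Theta^{+3}$. Then every $\eta$-ready model $Z \elem H_\vartheta$ with $\theta \in Z$ has a $\theta$-ready end-extension above $\eta$.
\end{corollary}

\subsection{The induction on levels}

Let $\chi = \Theta^{+\mu}$. This is a singular strong limit cardinal of cofinality $\mu$. Theorem \ref{thm-axioms} reduces to the following statement, which is proved in Section \ref{sec-mm}.

\begin{proposition}\label{prop-sing}
Let $\lambda < \Theta$ be a singular cardinal such that $\Lift(\eta,\theta)$ holds for all levels $\eta \leq \theta < \lambda$. Let $\eta_0 < \lambda$ be a level, $e_0 \subset \X_{\eta_0}$ a stationary set, and $z \in H_\chi$. Then there is a model $M \elem H_\chi$ such that $z \in M$, $\tr_{\eta_0}(M) \in e_0$, and $M$ meets $S_\kappa$ for every $\kappa \in R \cap M \cap \lambda$.
\end{proposition}

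\noindent\emph{Proof.} \textbf{(Theorem \ref{thm-axioms}, from Proposition \ref{prop-sing}).}
First, $\X_{\mu^+}$ is stationary. Indeed, given an algebra $\A$ on $H_{\mu^{++}}$, the two parts of Lemma \ref{lem-cap} provide a $\mu^+$-cap $(P,c)$ for $\A$ which secures $\mu^+$ and has $|P| = \mu$. Then $P \in \X_{\mu^+}$.

It remains to prove, by induction on $\theta$, that $\Lift(\eta,\theta)$ holds for all levels $\eta < \theta$. Fix a stationary $e \subset \X_\eta$ and an algebra $\A$ on $H_{\theta^+}$. We must find $y \elem \A$ in $\X_\theta$ with $\tr_\eta(y) \in e$.

Suppose that $\theta$ is the successor of a level. By transitivity and the induction hypothesis, we may assume that $\theta = \eta^+$. Take a $\theta$-cap $(P,c)$ for $\A$ with $H_{\eta^+} \subset P$. Since $e$ is stationary, there is $y \in [P]^\mu$ such that $y \elem \A$, $c \subset y$ and $\tr_\eta(y) \in e$. The cap ensures that $y$ is $\theta$-approachable and meets $S_{\theta^+}$, and the trace takes care of all smaller cardinals. So $y \in \X_\theta$.

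Suppose now that $\theta = \lambda^+$ for a limit cardinal $\lambda > \eta$. By Lemma \ref{lem-cap} there is a $\theta$-cap $(P,c)$ for $\A$ which secures $\lambda^+$, with $\lambda \cup H_{\eta^+} \subset P$. If $\lambda$ is singular, put $\bar{\lambda} = \lambda$. If $\lambda$ is regular then it is inaccessible, and we apply part 2 of the lemma once more. The new cap, which we still call $(P,c)$, also secures $\lambda$, it satisfies $H_{\eta^+} \subset P$, and $\bar{\lambda} = P \cap \lambda$ is a cardinal of cofinality $\mu$.

In both cases $\bar{\lambda} = P \cap \lambda$ is a singular cardinal above $\eta$. Proposition \ref{prop-sing} gives a model $M \elem H_\chi$ which contains $\A$, $P$ and $c$, has $\tr_\eta(M) \in e$, and meets $S_\kappa$ for all $\kappa \in R \cap M \cap \bar{\lambda}$. Let $y = M \cap P$. Then $c \subset y \elem \A$, $\tr_\eta(y) = \tr_\eta(M)$, and $y \cap \lambda = M \cap \bar{\lambda}$. So $y$ meets $S_\kappa$ for all $\kappa \in R \cap y \cap \lambda$. The cap makes $y$ $\theta$-approachable and takes care of the remaining cardinals. Hence $y \in \X_\theta$.
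\hfill$\Box$ Theorem \ref{thm-axioms}

\section{Mutual stationarity and Martin's Maximum}\label{sec-mm}

This section is devoted to the proof of Proposition \ref{prop-sing}. Fix $\lambda$, $\eta_0$, $e_0$ and $z$ as in its statement. We begin with the reason for our choice of $\chi$: a model in $H_\chi$ can guarantee that all of its extensions are closed under a given function.

\begin{lemma}\label{lem-promise}
Let $e \subset \X_\eta$ be stationary, $w \in H_\chi$, and $F : [H_\chi]^{<\omega} \to H_\chi$. There is an $\eta$-ready model $N \elem H_\chi$ with $w \in N$ and $\tr_\eta(N) \in e$, such that every $N' \elem H_\chi$ which includes $N$ is closed under $F$.
\end{lemma}

\begin{proof}
Since $|H_\chi| = \chi$, we have $F \in H_{\chi^+}$. By Lemma \ref{lem-updown} there is an $\eta$-ready $M \elem H_{\chi^+}$ with $w,F \in M$ and $\tr_\eta(M) \in e$, and $N = M \cap H_\chi$ is $\eta$-ready. For cofinally many cardinals $\vartheta < \chi$, the partial function $F \cap H_\vartheta$ belongs to $N$. These partial functions have union $F$, and $N'$ is closed under each of them.
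\end{proof}

Two cases of Proposition \ref{prop-sing} are easy.

Suppose that $R \cap \lambda$ is bounded in $\lambda$. Pick a level $\theta \in [\eta_0,\lambda)$ above $R \cap \lambda$, and apply Lemma \ref{lem-promise} to the stationary set $\{y \in \X_\theta \mid \tr_{\eta_0}(y) \in e_0\}$.

Suppose that $\cf(\lambda) = \omega$, and let $\la \eta_n \mid n < \omega\ra$ be an increasing sequence of levels, starting with $\eta_0$, which is cofinal in $\lambda$. Take an $\eta_0$-ready $N_0 \elem H_\chi$ which contains $z$ and this sequence, with $\tr_{\eta_0}(N_0) \in e_0$. By Corollary \ref{cor-end} we can successively end-extend $N_n$ above $\eta_n$ to an $\eta_{n+1}$-ready model $N_{n+1}$. Then $M = \bigcup_n N_n$ is as required.

From now on, we assume that $R$ is unbounded in $\lambda$ and that $\rho = \cf(\lambda)$ is uncountable. For levels $\eta \in [\eta_0,\lambda)$ let
\[ \X^0_\eta = \{ x \in \X_\eta \mid \tr_{\eta_0}(x) \in e_0\}.\]
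These sets are stationary, so after replacing $(\eta_0,e_0)$ with a suitable $(\eta,\X^0_\eta)$, we may assume that $\rho \leq \eta_0$. Fix a continuous increasing sequence $\vec{\lambda} = \la \lambda_i \mid i < \rho\ra$ of cardinals above $\eta_0$ which is cofinal in $\lambda$. The next lemma is the only place where (\ref{eq-cases}) is used.

\begin{lemma}\label{lem-closed}
If $Z$ is $\eta_0$-ready and $\rho \in Z$, then $Z \cap \rho$ has size $\aleph_1$ and is closed under suprema of increasing $\omega$-sequences.
\end{lemma}

\begin{proof}
This is clear if $\rho = \omega_1$. Otherwise $|R| > \aleph_1$, so $\mu = \omega_1$ and $R$ contains all regular cardinals in $(\omega_1,\rho]$. Suppose that $i \notin Z$ is the supremum of an increasing $\omega$-sequence from $Z \cap \rho$. Let $i^* = \min(Z \setminus i) \leq \rho$ and $\kappa = \cf(i^*) \in Z$. Since $Z \cap i^*$ is bounded in $i^*$ and $\omega_1 \subset Z$, we have $\kappa > \omega_1$. Hence $Z$ meets $S_\kappa$, and $\sup(Z \cap \kappa)$ has cofinality $\omega_1$. But this cofinality equals that of $\sup(Z \cap i^*) = i$, a contradiction.
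\end{proof}

\subsection{Forcing with ready models}

\begin{definition}
Conditions in $\po$ are pairs $(N,\eta)$ such that
\begin{itemize}
\item $\eta \in [\eta_0,\lambda)$ is a level, called the \textbf{length} of the condition;
\item $N \elem H_\chi$ is an $\eta$-ready model which contains $z$, $\eta_0$ and $\vec{\lambda}$, and $\tr_{\eta_0}(N) \in e_0$.
\end{itemize}
We let $(N',\eta') \geq (N,\eta)$ if $\eta' \geq \eta$ and $N'$ end-extends $N$ above $\eta$.
\end{definition}

By Lemma \ref{lem-promise}, $\po$ is nonempty. By Corollary \ref{cor-end} and the hypothesis of Proposition \ref{prop-sing},
\begin{equation}\label{eq-long}
\text{if } (N,\eta) \in \po \text{ and } i \in N \cap \rho, \text{ then } (N,\eta) \text{ has an extension of length} \geq \lambda_i.
\end{equation}

Call a set $W$ a \textbf{container} of level $\theta$ if $\eta_0 \leq \theta < \lambda$, $H_{\theta^+} \subset W \subset H_\chi$, and $|W| = \theta^+$. We show that dense subsets of $\po$ reflect to containers.

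\begin{lemma}\label{lem-dense}
Let $D \subset \po$ be dense and open, $W$ a container of level $\eta$, $e \subset \X^0_\eta$ a stationary set, and $i < \rho$. Then there is a container $W' \supset W$, of some level $\theta \geq \lambda_i$, such that
\[ \{ N \in [W']^\mu \mid (N,\theta) \in D \text{ and } \tr_\eta(N) \in e\} \]
is stationary in $[W']^\mu$.
\end{lemma}

\begin{proof}
Let $E$ be the set of all $N$ such that $\tr_\eta(N) \in e$ and $(N,\theta) \in D$ for some $\theta \geq \max(\eta,\lambda_i)$. We claim that $E$ is stationary in $[H_\chi]^\mu$. Given $F : [H_\chi]^{<\omega} \to H_\chi$, let $N_0$ be obtained from Lemma \ref{lem-promise} with $w = (z,\eta_0,\vec{\lambda},i)$. Then $(N_0,\eta) \in \po$. By (\ref{eq-long}) and the density of $D$, this condition has an extension $(N,\theta) \in D$ with $\theta \geq \lambda_i$. Now $N \in E$, and $N$ is closed under $F$ since it includes $N_0$.

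The length of a condition $(N,\theta)$ belongs to $N$. So there is a single $\theta \geq \max(\eta,\lambda_i)$ for which $\{N \in E \mid (N,\theta) \in D\}$ is stationary. This set consists of $\theta$-approachable models. By $\Refl(\mu,\theta)$ it reflects to a set $W'$ of size $\theta^+$, which we may take to include $W \cup H_{\theta^+}$.
\end{proof}

\subsection{Preservation of stationary sets}

\begin{lemma}\label{lem-ssp}
There is a condition $p^* \in \po$ such that the forcing $\{p \in \po \mid p \geq p^*\}$ preserves stationary subsets of $\omega_1$.
\end{lemma}

\begin{proof}
Suppose otherwise. Then there are names $\name{T}$ and $\name{C}$ such that every condition forces the following: $\name{T}$ belongs to $V$ and is a stationary subset of $\omega_1$ there, and $\name{C}$ is a closed unbounded subset of $\omega_1^V$ which is disjoint from $\name{T}$. For $\alpha < \omega_1$, let $D_\alpha$ be the dense open set of conditions which decide $\name{T}$ and force some particular ordinal above $\alpha$ into $\name{C}$.

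We shall build an $\omega$-sequence of conditions which meets cofinally many of the sets $D_\alpha$ below some $\delta$, and which has an upper bound. The conditions will be drawn from containers fixed in advance. This lets us prepare the upper bound before the sequence is chosen.

\medskip

\noindent\textbf{The containers - } For a given container $W$ of level $\eta$, there are fewer than $\lambda$ triples $(\alpha,e,i)$ with $\alpha < \omega_1$, $e \subset \X^0_\eta$ and $i < \rho$. By closing off in $\omega$ steps, we obtain a sequence of containers $\la W_\xi \mid \xi < \lambda\ra$ such that $W_0 = H_{\eta_0^+}$, and such that whenever Lemma \ref{lem-dense} is applied to some $D_\alpha$ and some $W_\xi$, the container $W'$ can be found in the sequence. Let $\theta_\xi$ be the level of $W_\xi$, and fix bijections $\pi_\xi : H_{\theta_\xi^+} \to W_\xi$.

\medskip

\noindent\textbf{The caps - } Let $i < \rho$ have cofinality $\omega$, so that $\lambda_i$ is singular. The set
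\[ K_i = \bigcup \{ W_\xi \mid \xi < \lambda_i \text{ and } |W_\xi| < \lambda_i\} \]
has size at most $\lambda_i$. By the two parts of Lemma \ref{lem-cap}, there is a $\lambda_i^+$-cap $(P_i,c_i)$ for $H_{\chi^+}$ which secures $\lambda_i^+$ and satisfies $K_i \subset P_i$.

Let $z^*$ be the tuple consisting of $\po$, $\eta_0$, $e_0$, $\vec{\lambda}$, and the sequences of the sets $D_\alpha$, the pairs $(W_\xi,\pi_\xi)$ and the caps $(P_i,c_i)$. As $|\po| \leq \chi^\mu = \chi^+$, we have $z^* \in H_{\chi^{++}}$.

\medskip

\noindent\textbf{The successor step - } Call $(Z,\xi)$ a \emph{state} if $\xi < \lambda$ and $Z \elem H_{\chi^{++}}$ is a $\theta_\xi$-ready model with $z^*,\xi \in Z$ and $\tr_{\eta_0}(Z) \in e_0$. We claim that for every state $(Z,\xi)$, every $\alpha < \omega_1$ and every $i \in Z \cap \rho$, there is a state $(Z',\xi')$ such that
\begin{enumerate}
\item[(a)] $Z'$ end-extends $Z$ above $\theta_\xi$;
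\item[(b)] $W_\xi \subset W_{\xi'}$ and $\theta_{\xi'} \geq \lambda_i$;
\item[(c)] $(Z' \cap W_{\xi'},\theta_{\xi'}) \in D_\alpha$.
\end{enumerate}
To see this, let $a_\zeta = \{ y \in \X_{\theta_\zeta} \mid (\pi_\zeta[y],\theta_\zeta) \in D_\alpha\}$ for $\zeta < \lambda$, and let
\[ \E = \{ (\theta_\zeta,a_\zeta) \mid \zeta < \lambda,\ W_\xi \subset W_\zeta \text{ and } \theta_\zeta \geq \lambda_i\}.\]
Then $\E \in Z$. We check that $\E$ is predense below $\X^0_{\theta_\xi}$. Let $e \subset \X^0_{\theta_\xi}$ be stationary. By our choice of the containers there is $\zeta$, with $W_\xi \subset W_\zeta$ and $\theta_\zeta \geq \lambda_i$, such that stationarily many $N \in [W_\zeta]^\mu$ satisfy $(N,\theta_\zeta) \in D_\alpha$ and $\tr_{\theta_\xi}(N) \in e$. We may assume that these $N$ are closed under $\pi_\zeta$ and its inverse. Their traces at $\theta_\zeta$ then form a stationary subset of $\{y \in a_\zeta \mid \tr_{\theta_\xi}(y) \in e\}$, as needed.

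Proposition \ref{prop-seal} now gives an end-extension $Z'$ of $Z$ above $\theta_\xi$ and a target $(\theta,a) \in \E \cap Z'$, such that $Z'$ is $\theta$-ready and $\tr_\theta(Z') \in a$. By elementarity there is $\xi' \in Z'$ which satisfies (b) and $(\theta,a) = (\theta_{\xi'},a_{\xi'})$. Since $\pi_{\xi'} \in Z'$, we have $Z' \cap W_{\xi'} = \pi_{\xi'}[\tr_\theta(Z')]$, which gives (c).

\medskip

\noindent\textbf{The sequence of conditions - } By Lemma \ref{lem-updown} there is a state $(Z_0,\xi_0)$ with $\xi_0 = 0$. Given a state $(Z_n,\xi_n)$, let $i_n$ be the least $i < \rho$ such that $\lambda_i > \xi_n$ and $\lambda_i > \theta_{\xi_n}^+$. Then $i_n \in Z_n$. We obtain $(Z_{n+1},\xi_{n+1})$ by applying the successor step to $(Z_n,\xi_n)$, $i_n$ and an ordinal $\alpha_n$, and we put
\[ p_{n+1} = (Z_{n+1} \cap W_{\xi_{n+1}},\theta_{\xi_{n+1}}) \in D_{\alpha_n}.\]
The ordinals $\alpha_n$ are chosen as follows. Let $\alpha_0 = 0$. The condition $p_1$ decides $\name{T}$, say as the stationary set $T$. Take a countable $Y \elem H_{\chi^{+3}}$ which contains $z^*$, $\name{C}$, $Z_1$ and $\xi_1$, such that $\delta = Y \cap \omega_1 \in T$. Let $\la \alpha_n \mid 1 \leq n < \omega\ra$ be cofinal in $\delta$. By elementarity, all later states can be chosen in $Y$.

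Thus $p_{n+1} \in D_{\alpha_n} \cap Y$, so $p_{n+1}$ forces some ordinal in the interval $(\alpha_n,\delta)$ into $\name{C}$. Any common extension of the conditions $p_n$, $n \geq 1$, therefore forces $\delta \in \name{C} \cap \name{T}$. To reach a contradiction, it remains to find such an extension.

\medskip

\noindent\textbf{The upper bound - } Let $Z_\omega = \bigcup_n Z_n$. By (a), $\tr_{\theta_{\xi_n}}(Z_\omega) = \tr_{\theta_{\xi_n}}(Z_n)$ for every $n$. Since $\rho \leq \eta_0$, each $i_n$ belongs to $Z_0$. Moreover,
\[ \theta_{\xi_n} < \lambda_{i_n} \leq \theta_{\xi_{n+1}}, \]
so the sequence of the $i_n$ is strictly increasing. By Lemma \ref{lem-closed} its supremum $i$ belongs to $Z_0$, and $\lambda_i = \sup_n \theta_{\xi_n}$. In particular $P_i,c_i \in Z_0$, and so $c_i \subset Z_0$. Let
\[ M = Z_\omega \cap P_i.\]
Then $M \elem H_{\chi^+}$ is a model which includes $c_i$. Hence $\lambda_i^+ \in M$, $M$ is $\lambda_i^+$-approachable, and $M$ meets $S_{\lambda_i^+}$ and $S_{\lambda_i^{++}}$.

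For every $n$, both $\xi_n$ and $|W_{\xi_n}|$ are less than $\lambda_i$, so $H_{\theta_{\xi_n}^+} \subset W_{\xi_n} \subset K_i \subset P_i$. It follows that
\begin{equation}\label{eq-bound}
Z_n \cap W_{\xi_n} \subset M \qquad\text{and}\qquad \tr_{\theta_{\xi_n}}(M) = \tr_{\theta_{\xi_n}}(Z_n) = \tr_{\theta_{\xi_n}}(Z_n \cap W_{\xi_n}).
\end{equation}
As $Z_n$ is $\theta_{\xi_n}$-ready, $M$ meets $S_\kappa$ for all $\kappa \in R \cap M \cap \lambda_i$. Since $\lambda_i$ is singular, $M$ is $\lambda_i^+$-ready. By Lemma \ref{lem-updown}, so is $M \cap H_\chi$. Now (\ref{eq-bound}) shows that $(M \cap H_\chi,\lambda_i^+)$ is a condition which extends every $p_n$.
\end{proof}

\noindent\emph{Proof.} \textbf{(Proposition \ref{prop-sing}).}
Let $p^* = (N^*,\eta^*)$ be as in Lemma \ref{lem-ssp}. For each $i \in N^* \cap \rho$, the conditions of length at least $\lambda_i$ are dense above $p^*$, by (\ref{eq-long}). By Lemma \ref{lem-closed} there are $\aleph_1$ many such $i$. So $\MM$ gives a directed set $G$ of extensions of $p^*$ which meets all of these dense sets, and we may assume that $|G| \leq \aleph_1$. Let
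\[ M = \bigcup \{ N \mid (N,\eta) \in G \text{ for some } \eta\}.\]
Then $M \elem H_\chi$ is a model and $z \in M$. As $G$ is directed, $\tr_\eta(M) = \tr_\eta(N)$ for every $(N,\eta) \in G$. In particular $\tr_{\eta_0}(M) \in e_0$ and $M \cap \rho = N^* \cap \rho$.

Let $\kappa \in R \cap M \cap \lambda$. By elementarity $\kappa < \lambda_i$ for some $i \in M \cap \rho$, so there is $(N,\eta) \in G$ with $\eta > \kappa$. Then $\kappa \in N$ and $M \cap \kappa = N \cap \kappa$. Since $N$ is $\eta$-ready, $M$ meets $S_\kappa$.
\hfill$\Box$ Proposition \ref{prop-sing}

\section{Stationary reflection from supercompactness assumptions}\label{sec-model}

In view of Theorem \ref{thm-axioms}, Theorems \ref{thm-main} and \ref{thm-second} follow from the next result.

\begin{proposition}\label{prop-model}
If there is a proper class of supercompact cardinals, then there is a class generic extension which satisfies $\ZFC$ and the following statements:
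\begin{enumerate}
\item $\MM$;
\item $2^\nu = \nu^+$ for every uncountable cardinal $\nu$;
\item $\Refl(\mu,\eta)$ for every uncountable regular $\mu$ and every successor cardinal $\eta > \mu$.
\end{enumerate}
\end{proposition}

We force $\MM$ and then collapse the remaining supercompact cardinals to be successors, as is done for $\omega$ many cardinals in \cite{BN}. Approachability is needed for the following variant of a well-known preservation lemma.

\begin{lemma}\label{lem-preserve}
Let $\mu < \eta$ be as in Definition \ref{def-refl}, $X = H_\vartheta$ for some $\vartheta > \eta^+$, and $E \subset [X]^\mu$ a stationary set of $\eta$-approachable sets. Then $E$ remains stationary in $[X]^\mu$ after any $\eta^+$-closed forcing.
\end{lemma}

\begin{proof}
Let $\qo$ be $\eta^+$-closed, $q \in \qo$, and $\name{F}$ a name for a function from $[X]^{<\omega}$ to $X$. Fix a well-order of $\qo$. For a large regular $\vartheta^*$, take $M^* \elem H_{\vartheta^*}$ which contains all these objects, such that $M = M^* \cap X \in E$. Let $\la K_\alpha \mid \alpha < \mu\ra$ witness that $M$ is $\eta$-approachable.

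For $\alpha < \mu$, let $q_\alpha$ be the least condition which extends $q$ and all earlier $q_\beta$, and which decides all values of $\name{F}$ on $[K_\alpha]^{<\omega}$. It exists because $|K_\alpha| \leq \eta$. It is definable from $\la K_\beta \mid \beta \leq \alpha\ra$ and parameters in $M^*$, so it belongs to $M^*$. Every finite $s \subset M$ is a subset of some $K_\alpha$, and the value which $q_\alpha$ assigns to $\name{F}(s)$ lies in $M^* \cap X = M$. So an upper bound of $\la q_\alpha \mid \alpha < \mu\ra$ forces that $M$ is closed under $\name{F}$.
\end{proof}

\noindent\emph{Proof.} \textbf{(Proposition \ref{prop-model}).}
By Fact \ref{fact-known} and the Levy--Solovay theorem, we may assume that $V$ satisfies $\MM$ and has a proper class of supercompact cardinals. Let $\la \LL_\alpha, \LL(\alpha) \mid \alpha \in \mathrm{On}\ra$ be the full-support iteration in which $\LL(\alpha)$ names $\Col(\nu_\alpha,<\kappa_\alpha)$, where
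\begin{itemize}
\item $\kappa_\alpha$ is the least supercompact cardinal above $|\LL_\alpha|$ and above all earlier $\kappa_\beta$;
\item $\nu_0 = \omega_2$ and $\nu_{\alpha+1} = \kappa_\alpha$;
\item for limit $\alpha$, $\nu_\alpha$ is the successor of $\sup_{\beta<\alpha}\kappa_\beta$, as computed in the extension by $\LL_\alpha$.
\end{itemize}
Let $G$ be generic, and let $G_\alpha$ be its restriction to $\LL_\alpha$. The iteration from stage $\alpha$ on is $\nu_\alpha$-directed closed in $V[G_\alpha]$. As usual for iterations with increasingly closed tails, $V[G]$ satisfies $\ZFC$, and each of its sets belongs to some $V[G_\alpha]$.

The successor cardinals of $V[G]$ above $\omega_1$ are exactly the $\nu_\alpha$, and $\kappa_\alpha = \nu_\alpha^+$. The forcing $\LL(\alpha)$ collapses $2^{<\nu_\alpha}$ to $\nu_\alpha$, and no bounded subsets of $\nu_\alpha$ are added from stage $\alpha$ on. This gives statement 2.

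By Fact \ref{fact-known}, each $V[G_\alpha]$ satisfies $\MM$, and it has the same subsets of $\omega_1$ as $V[G]$. Suppose that a poset preserves stationary subsets of $\omega_1$ in $V[G]$, and that we are given $\aleph_1$ many dense subsets. All of these belong to some $V[G_\alpha]$, where the poset also preserves stationary subsets of $\omega_1$. The required filter therefore exists in $V[G_\alpha]$. This gives statement 1.

\medskip

We turn to statement 3. Work in $V[G]$, and let $\mu$, $\eta$, $X = H_\vartheta$ and $E \subset [X]^\mu$ be as in Definition \ref{def-refl}. Let $\nu = \eta^+ = \nu_\alpha$ and $\kappa = \kappa_\alpha$. Fix $\beta > \alpha$ with $\nu_\beta > |X|$. Then $X$ and $E$ belong to $V[G_\beta]$, which has the same subsets of $X$ as $V[G]$. So it suffices to reflect $E$ in $V[G_\beta]$.

Write $V[G_\beta] = V_1[g][h]$, where $V_1 = V[G_\alpha]$, $g$ is generic for $\Col(\nu,<\kappa)$, and $h$ is generic for a separative $\kappa$-directed closed poset $\BB \in V_1[g]$. The cardinal $\kappa$ is supercompact in $V_1$. Take a cardinal $\zeta = \zeta^{<\nu}$ above $\kappa$, $|\BB|$ and $|X|$. We may assume that the domain of $\BB$ is an ordinal below $\zeta$. Let $j : V_1 \to V'$ be a $\zeta$-supercompactness embedding with critical point $\kappa$. We lift $j$ in two steps.

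First, $j(\Col(\nu,<\kappa)) = \Col(\nu,<\kappa) \times \CC$, where $\CC$ is the part of the Levy collapse on the interval $[\kappa,j(\kappa))$. We have $\BB \in V'[g]$, and by Fact \ref{fact-known}, $\BB \times \CC$ is equivalent to $\CC$ in $V'[g]$. So by forcing with $\CC$ over $V_1[g][h]$, we obtain a generic $g^*$ for $j(\Col(\nu,<\kappa))$ which extends $g$, such that the resulting extension is $V_1[g^*]$ and $h \in V'[g^*]$. The embedding lifts to $j : V_1[g] \to V'[g^*]$.

Second, $j[h] \in V'[g^*]$ is a directed subset of $j(\BB)$ of size less than $j(\kappa)$, so it has an upper bound. By forcing with $j(\BB)$ above this bound, we lift the embedding to
\[ j : V[G_\beta] \to V'' = V'[g^*][h^*].\]

The poset $\CC$ is $\nu$-closed in $V[G_\beta]$. The poset $j(\BB)$ is $\nu$-closed in $V_1[g^*]$, because $V'[g^*]$ is closed there under sequences of length less than $\nu$. So the two steps together form a $\nu$-closed forcing over $V[G_\beta]$. By Lemma \ref{lem-preserve}, $E$ is still stationary in $[X]^\mu$ in the final extension.

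Let $W = j[X]$. It belongs to $V''$, since $j[\zeta] \in V'$ and $X$ is a surjective image of $\zeta$. It includes $\nu$, and it has size $\nu$ in $V''$, since $g^*$ collapses $\zeta$ to $\nu$. For each $M \in E$ we have $j[M] = j(M) \in j(E)$, as $|M| = \mu < \kappa$. Hence $j(E) \cap [W]^\mu$ includes the copy $\{j[M] \mid M \in E\}$ of $E$. It is therefore stationary in $[W]^\mu$ in the final extension, and so also in $V''$. Since $j$ fixes $\mu$ and $\nu$, elementarity shows that in $V[G_\beta]$ the set $E$ reflects to a subset of $X$ of size $\nu$ which includes $\nu$.

\hfill$\Box$ Proposition \ref{prop-model}

\hfill$\Box$ Theorems \ref{thm-main} and \ref{thm-second}

\begin{thebibliography}{99}

\bibitem{AB} D.~Adolf and O.~Ben-Neria, \emph{Rudin-Keisler capturing and mutual stationarity at successors of singulars}, arXiv:2212.10686.

\bibitem{Ba} J.~E.~Baumgartner, \emph{On the size of closed unbounded sets}, Ann. Pure Appl. Logic \textbf{54} (1991), 195--227.

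\bibitem{BN} O.~Ben-Neria, \emph{On singular stationarity I (mutual stationarity and ideal-based methods)}, arXiv:1709.09835.

\bibitem{Cu} J.~Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem{CFM} J.~Cummings, M.~Foreman and M.~Magidor, \emph{Canonical structure in the universe of set theory: part two}, Ann. Pure Appl. Logic \textbf{142} (2006), 55--75.

\bibitem{FM95} M.~Foreman and M.~Magidor, \emph{Large cardinals and definable counterexamples to the continuum hypothesis}, Ann. Pure Appl. Logic \textbf{76} (1995), 47--97.

\bibitem{FM01} M.~Foreman and M.~Magidor, \emph{Mutually stationary sequences of sets and the non-saturation of the non-stationary ideal on $\power_\kappa(\lambda)$}, Acta Math. \textbf{186} (2001), 271--300.

\bibitem{FMS} M.~Foreman, M.~Magidor and S.~Shelah, \emph{Martin's Maximum, saturated ideals, and non-regular ultrafilters. Part I}, Ann. of Math. \textbf{127} (1988), 1--47.

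\bibitem{Fu} G.~Fuchs, \emph{Canonical fragments of the strong reflection principle}, arXiv:2009.06065.

\bibitem{Koe} P.~Koepke, \emph{Forcing a mutual stationarity property in cofinality $\omega_1$}, Proc. Amer. Math. Soc. \textbf{135} (2007), 1523--1533.

\bibitem{KW} P.~Koepke and P.~Welch, \emph{Global square and mutual stationarity at the $\aleph_n$}, arXiv:0709.4127.

\bibitem{La00} P.~B.~Larson, \emph{Separating stationary reflection principles}, J. Symbolic Logic \textbf{65} (2000), 247--258.

\bibitem{La04} P.~B.~Larson, \emph{The Stationary Tower: Notes on a Course by W.~Hugh Woodin}, University Lecture Series 32, American Mathematical Society, 2004.

\bibitem{Sch} R.~Schindler, \emph{More on mutual stationarity}, arXiv:math/0104072.

\end{thebibliography}

\end{document}
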